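\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator\pr{Pr}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the threshold for\\ Ramsey, Paper, Scissors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the game Ramsey, Paper, Scissors, Proposer and Decider make simultaneous moves to build a triangle-free graph on $n$ vertices, and Proposer aims for an independent set of order $s$. Fox, He, and Wigderson showed that the advantage passes from Proposer to Decider when $s$ has order $\sqrt n\log n$. We give a short, self-contained proof of their theorem, with better constants. Proposer follows a new strategy, which grows two independent sets greedily and is analyzed by one coupling and Jensen's inequality. The analysis of Decider's random strategy needs only two applications of the Chernoff bound and a union bound.
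\end{abstract}

\section{Introduction}

The Ramsey number $r(3,s)$ is the least $n$ such that all triangle-free graphs on $n$ vertices have an independent set of order $s$. Erd\H os~\cite{Er} obtained $r(3,s)=\Omega(s^2/\log^2 s)$ by deleting edges from a random graph. The true order is $s^2/\log s$. The upper bound is due to Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz}, with a better constant by Shearer~\cite{Sh}, and the lower bound is due to Kim~\cite{Ki}; see also~\cite{Bo,HHHKP}. Equivalently, the smallest independence number of a triangle-free graph on $n$ vertices has order $\sqrt{n\log n}$.

Fox, He, and Wigderson~\cite{FoHeWi} asked what happens when the graph is built by two opponents. In their game, Ramsey, Paper, Scissors, Proposer names a new pair of vertices that can be joined without forming a triangle. At the same moment, and without seeing the pair, Decider says whether it is to be joined. Play continues for as long as possible, and Proposer wins if the resulting graph has an independent set of order $s$. Both players may randomize. We say that a player \emph{can win with high probability} (w.h.p.)\ if some strategy wins against every opposing strategy with probability $1-o(1)$ as $n\to\infty$.

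The main theorem of~\cite{FoHeWi} states that Proposer can win w.h.p.\ for $s\le\frac1{1000}\sqrt n\log_2 n$ and that Decider can win w.h.p.\ for $s\ge 1000\sqrt n\log_2 n$. We prove it in the following slightly stronger form.

\begin{thm}\label{thm:main}
Proposer can win w.h.p.\ whenever $s\le\frac15\sqrt n\ln n$, and Decider can win w.h.p.\ whenever $s\ge 28\sqrt n\ln n$.
\end{thm}

The statement about Proposer is the harder half, and the only earlier proof we know is the original one. That proof runs the game for about $\log^* n$ epochs and shows that the density of available pairs falls at a tower-type rate. It uses martingale concentration for an auxiliary game, a dyadic decomposition by degree, and Shearer's theorem. We keep one idea from it: Proposer hides the pairs she cares about, at random, among pairs going to an auxiliary set of vertices. Our strategy is otherwise different. It constructs the independent set explicitly, and its analysis tracks no densities and needs none of these tools.

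For Decider, we use the same random strategy and final union bound as~\cite{FoHeWi}, which go back to Erd\H os's argument. The work lies in showing that few pairs in any set of the relevant order have a common neighbor outside it. In~\cite{FoHeWi} this is quoted from Conlon, Fox, Grinshpun, and He~\cite[Lemma~18]{CoFoGrHe}, who prove it by a union bound over dyadic degree profiles. Guo and Warnke~\cite{GuWa} gave another proof of Decider's bound, valid for all strictly $2$-balanced forbidden graphs, using upper tail estimates for several families of edge-disjoint subgraphs. We deduce what is needed in a few lines from bounds on degrees and edge counts.

Section~\ref{sec:background} gives the rules and outlines the two strategies. Sections~\ref{sec:Decider} and~\ref{sec:Proposer} prove the two halves of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} comments on the constants. Throughout, $n$ is assumed to be sufficiently large.

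\section{Background and Strategies}\label{sec:background}

Play begins with the empty graph on $n$ vertices. A pair $xy$ is \emph{closed} if $x$ and $y$ have a common neighbor in the current graph, and it is \emph{available} if it is not closed and has not yet been proposed. In each turn Proposer (she) selects an available pair, while Decider (he) simultaneously selects YES or NO. Both choices are then revealed, and the pair becomes an edge exactly when the answer is YES. The game stops once no pair is available. Note that an unavailable pair never becomes available again. In particular, an unavailable non-edge is a non-edge of the final graph.

Decider will ignore the history and say YES with a fixed probability of order $1/\sqrt n$. The point is that Proposer cannot close most of the pairs in any large set, so she has to propose them, and one of them will be accepted.

Proposer will examine vertices one at a time, as in the greedy algorithm for independent sets in random graphs~\cite{GrMc}. To add a vertex $v$ to an independent set, she needs every pair $vw$, with $w$ in the set, to be rejected or closed. She mixes these pairs with the pairs from $v$ to a fixed set $U$ of about $d^2$ vertices, where $d\approx\sqrt n$. Informally, there are two reasons why $vw$ might be unlikely to become an edge. First, if Decider says YES fewer than $d$ times while $v$ is examined, then he hits $vw$ with probability at most about $d/|U|\approx 1/d$. Second, if $w$ has at least $d$ neighbors in $U$, then he must hit $vw$ before he joins $v$ to any of them, which again has probability at most about $1/d$.

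Proposer therefore keeps two independent sets, one for vertices of low degree and one for vertices of high degree. The first reason protects the former and the second protects the latter. However often Decider says YES, the new vertex has a fair chance of entering one of them.

\section{Decider's strategy}\label{sec:Decider}

In this section, let $p=1/(7\sqrt n)$ and $t=\lceil 28\sqrt n\ln n\rceil$, so that $pt\ge 4\ln n$.

\begin{thm}\label{thm:Decider}
Suppose Decider says YES with probability $p$, independently in each turn. Then, against any strategy of Proposer, w.h.p.\ the final graph has no independent set of order $t$.
\end{thm}

Given a graph $\Gamma$ and a set $S$ of its vertices, let $F(S)$ be the set of pairs in $S$ that have no common neighbor outside $S$. The next lemma replaces \cite[Lemma~18]{CoFoGrHe}. As there, we bound the maximum degree and sum over the vertices outside $S$, but we split these vertices into only two classes.

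\begin{lem}\label{lem:free}
W.h.p., the random graph $\Gamma\sim G(n,p)$ satisfies $|F(S)|\ge t^2/4$ for every set $S$ of $t$ vertices.
\end{lem}

\begin{proof}
By the Chernoff bound, a binomial random variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. Hence, except with probability at most
\[
ne^{-pn/3}+n^{2t}e^{-2pt^2/3}\le ne^{-\sqrt n/21}+n^{-2t/3}=o(1),
\]
all degrees in $\Gamma$ are at most $2pn$ and all sets of $2t$ vertices span at most $4pt^2$ edges. Assume that this is so.

Fix $S$, and for $x\notin S$ let $d_S(x)$ be the number of neighbors of $x$ in $S$. Let $T$ consist of $t$ vertices outside $S$ with the largest values of $d_S$. Counting edges in $S\cup T$ gives $\sum_{x\in T}d_S(x)\le 4pt^2$, and so $d_S(x)\le 4pt$ for every $x\notin S\cup T$. Therefore
\[
\sum_{x\notin S}d_S(x)^2\le 2pn\cdot 4pt^2+n(4pt)^2=\frac{24}{49}t^2.
\]
It follows that $|F(S)|\ge\binom t2-\sum_{x\notin S}\binom{d_S(x)}2\ge\binom t2-\frac{12}{49}t^2\ge t^2/4$.
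\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Decider}]
No pair is proposed twice, so the game has the same distribution if we sample $\Gamma\sim G(n,p)$, hidden from Proposer, and let the answer be YES exactly when the proposed pair is an edge of $\Gamma$. The final graph $G$ is then a subgraph of $\Gamma$.

Suppose that a set $S$ of $t$ vertices is independent in $G$. A pair in $F(S)$ has no common neighbor in $G$, either inside or outside $S$. It was thus never closed, so it was proposed and rejected. Hence no pair in $F(S)$ is an edge of $\Gamma$.

For fixed $S$, the set $F(S)$ is determined by the edges of $\Gamma$ leaving $S$, which are independent of the edges inside $S$. So the probability that some $S$ of order $t$ has $|F(S)|\ge t^2/4$ and $F(S)\cap E(\Gamma)=\emptyset$ is at most
\[
\binom nt(1-p)^{t^2/4}\le\frac{n^t}{t!}\,e^{-pt^2/4}\le\frac1{t!}=o(1).
\]
Together with Lemma~\ref{lem:free}, this proves the theorem.
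\end{proof}

\section{Proposer's strategy}\label{sec:Proposer}

In this section, let $s=\lfloor\frac15\sqrt n\ln n\rfloor$ and $d=\lceil\frac9{10}\sqrt n\rceil$.

\begin{thm}\label{thm:Proposer}
There is a randomized strategy for Proposer such that, against any strategy of Decider, w.h.p.\ the final graph has an independent set of order $s$.
\end{thm}

Proposer splits the vertices into a set $U$ of order $d^2+d$ and the remaining set $W$, so that $|W|\ge n/6$. She plays one \emph{round} for each $v\in W$, in a fixed order. She also maintains two disjoint sets $L,H\subseteq W$ of \emph{light} and \emph{heavy} vertices, both initially empty. During the round of $v$, a vertex $x$ is \emph{live} if the pair $vx$ is available and either
\[
x\in U\cup H,\qquad\text{or}\qquad x\in L\text{ and the current degree of $v$ is less than $d$}.
\]
In each turn of the round, Proposer picks a live vertex $x$ uniformly at random and proposes $vx$. The round ends in one of two ways.
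\begin{itemize}
\item As soon as $v$ is joined to a vertex of $L\cup H$, the round \emph{fails} and $v$ is discarded.
\item If no live vertex remains and the round has not failed, it \emph{succeeds}. Then $v$ is added to $L$ if its degree is less than $d$, and to $H$ otherwise.
\end{itemize}
After the last round, Proposer plays arbitrary legal moves.

The sets $L$ and $H$ are both independent in the final graph. Indeed, when $v$ is added to one of them, no vertex $w$ already in that set is live or adjacent to $v$. By the definition of a live vertex, $vw$ is then an unavailable non-edge. It remains to show that many rounds succeed.

\subsection{Top and Bottom}

The difficulty is that Decider can adapt his answers to the pairs he has seen. We remove it by imagining the live vertices as a shuffled deck, dealt from the top when he says YES and from the bottom when he says NO. This device is inspired by the well-known puzzle of betting that the next card in a deck is red (see Winkler~\cite{Wi}), in which one may as well bet on the bottom card. The comparison of a vertex with its neighbors in a random order is familiar from the proof of the Caro--Wei bound (see~\cite{AlSp}).

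By conditioning on Decider's private randomness, we may assume that each of his answers is a function of the preceding turns.

\begin{lem}\label{lem:round}
Conditional on any history before a round, the round succeeds with probability at least $e^{-(|L|+|H|)/d}$, where $L$ and $H$ are the sets at its start.
\end{lem}

\begin{proof}
Let $v$ be the vertex of the round. At the start of the round $v$ is isolated, no pair containing $v$ has been proposed, and every vertex of $H$ has at least $d$ neighbors in $U$. During the round, the set of live vertices only shrinks. Moreover,
\begin{equation}\label{eq:live}
\text{each $u\in U$ stays live until $vu$ is proposed or the round ends.}
\end{equation}
This is because, until the round ends, all neighbors of $v$ lie in $U$, and $U$ spans no edges, so $vu$ cannot be closed.

Give the vertices $x\in U\cup L\cup H$ independent labels $\xi_x$, each exponentially distributed with mean $1$. Almost surely the labels are distinct. Generate the round as follows: in each turn, first compute Decider's answer, and then propose $vx$, where $x$ is the live vertex with the \emph{smallest} label if the answer is YES and the \emph{largest} label if it is NO.

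This gives the round its correct distribution. To see why, we check by induction that, conditional on the turns so far, the labels put the live vertices in a uniformly random order. This holds at the start. If it holds before some turn, then since the answer is determined by the earlier turns, $x$ is a uniformly random live vertex, as the strategy requires. Given $x$, the other live vertices are still in uniformly random order. The new set of live vertices is a subset of these that is determined by the turns played, so it too is in uniformly random order.

For $w\in L\cup H$, define
\[
\tau_w=\begin{cases}
\text{the $d$th smallest label in $U$}&\text{if }w\in L,\\
\text{the smallest label of a neighbor of $w$ in $U$}&\text{if }w\in H.
\end{cases}
\]
We claim that the round succeeds if $\xi_w>\tau_w$ for all $w\in L\cup H$. Suppose instead that these inequalities hold and that in some turn $v$ is joined to $w\in L\cup H$. In that turn $w$ has the smallest live label. Consider any $u\in U$ with $\xi_u<\xi_w$. It is no longer live, so by~\eqref{eq:live} the pair $vu$ was proposed earlier. At that earlier time $w$ was also live, so $u$ did not have the largest live label, and the answer must have been YES. Thus, when $vw$ is proposed, $v$ is already adjacent to every $u\in U$ with $\xi_u\le\tau_w$. If $w\in L$, this means that $v$ has degree at least $d$. If $w\in H$, it means that $vw$ is closed. In both cases $w$ is not live, a contradiction which proves the claim.

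The minimum of $k$ labels has mean $1/k$, so $\E\tau_w\le 1/d$ for $w\in H$. For $w\in L$, the memorylessness of the exponential distribution gives
\[
\E\tau_w=\frac1{|U|}+\frac1{|U|-1}+\dots+\frac1{|U|-d+1}\le\frac d{d^2}=\frac1d.
\]
Finally, the numbers $\tau_w$ depend only on the labels in $U$. Given those labels, the events $\xi_w>\tau_w$ are independent and have probabilities $e^{-\tau_w}$. By the claim and Jensen's inequality, the round succeeds with probability at least
\[
\E\exp\Big(-\sum_{w\in L\cup H}\tau_w\Big)\ge\exp\Big(-\sum_{w\in L\cup H}\E\tau_w\Big)\ge e^{-(|L|+|H|)/d}.\qedhere
\]
\end{proof}

\subsection{Enough rounds succeed}

\begin{proof}[Proof of Theorem~\ref{thm:Proposer}]
Let $R$ be the number of rounds that start with $|L|+|H|<2s$. By Lemma~\ref{lem:round}, each such round succeeds with conditional probability at least $e^{-2s/d}\ge n^{-4/9}$. At most $2s$ of them can succeed, since every success adds a vertex to $L\cup H$. Taking expectations, we get $n^{-4/9}\,\E R\le 2s$.

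If $|L|+|H|<2s$ after the last round, then $R=|W|\ge n/6$. By Markov's inequality, the probability of this is at most
\[
\frac{2s\,n^{4/9}}{n/6}=O(n^{-1/18}\ln n)=o(1).
\]
So w.h.p.\ one of $L$ and $H$ has at least $s$ vertices, and this set is independent in the final graph.
\end{proof}

Theorems~\ref{thm:Decider} and~\ref{thm:Proposer} together give Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:remarks}

The constant $\frac15$ in Theorem~\ref{thm:main} can be replaced by any fixed $c<\frac14$. Take $d=\lceil\gamma\sqrt n\rceil$ for a constant $\gamma$ with $4c<\gamma<1$. Then $|W|=\Omega(n)$, and the argument above bounds Proposer's probability of losing by $O(n^{2c/\gamma-1/2}\ln n)=o(1)$.

Fox, He, and Wigderson~\cite{FoHeWi} conjectured that the game has a sharp threshold at $(C+o(1))\sqrt n\ln n$ for some constant $C$. Our arguments do not settle this, but they show that such a constant would satisfy $\frac14\le C\le 28$.

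\end{document}
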